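\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EL}{\mathsf{E}}
\newcommand{\result}[1]{\begin{center}\setlength{\fboxsep}{8pt}\fbox{\parbox{0.9\linewidth}{#1}}\end{center}}

\begin{document}

\title{Entropy Production as a Complete Invariant of Modified FLRW Dynamics at the Apparent Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the apparent-horizon thermodynamics of FLRW dynamics derived from a local action of arbitrary derivative order. For algebraic Friedmann equations, Liu recently constructed a continuous family of equilibrium representations. We show that this family lies in one class of a classification that covers general metric theories, with or without spatial curvature. Two Lagrangian representations have the same entropy production, up to a redefinition of the entropy, if and only if their energy densities differ by a function of the horizon radius. An explicit integral recovers the Friedmann equation from the production. We determine exactly which productions occur and construct an action for each. For theories with any number of additional fields, we prove the corresponding uniqueness statement to all orders about a non-resonant, spatially flat de Sitter solution. In that setting no regular redefinition \(\chi(\rho,R_A)\) of the matter density restores equilibrium unless the dynamics is algebraic. A model with a massless field shows that non-resonance cannot be dropped.
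\end{abstract}

\section{Introduction}
\label{sec:intro}

Black hole mechanics assigns a temperature and an entropy to a horizon, and the same assignment can be made for the apparent horizon of an expanding universe. The usual starting point is the unified first law of Hayward \cite{hayward},
\[
\dd E=A\Psi+W\dd V_A ,
\]
whose energy-supply term gives the heat crossing the horizon. In Einstein gravity, the Clausius relation for this heat and the area entropy reproduce the Friedmann dynamics \cite{caikim,caicao}.

Beyond Einstein gravity the status of the Clausius relation is less clear. In \(f(R)\) theories an entropy-production term appears, both for local Rindler horizons \cite{egj} and for the apparent horizon \cite{akbar,gong}, but it disappears if the matter sector is suitably redefined \cite{bamba}. Nojiri et al.\ \cite{nojiri} observed that for higher-order Friedmann equations the Clausius one-form is not closed when \(H,\dot H,\dots\) are treated as independent variables. This does not decide whether an entropy exists along actual histories, where these variables are related by differentiation. Pai, Namboothiri and Mathew \cite{pai} have asked whether the production is physical or only reflects a choice of variables.

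The algebraic case, \(H^2+k/a^2=8\pi g(\rho)/3\), is well understood. Corrected entropy--area relations lead to equations of this type \cite{caicaohu}, and Lagrangians have been reconstructed from a prescribed entropy function, both for second-order cosmologies \cite{sebastiani} and through the Wald entropy of \(f(R)\) gravity \cite{anand}. The work closest to ours is that of Liu \cite{liu}. It shows that every redefinition \(\chi(\rho)\) of the density gives an equilibrium representation, and it joins the physical-matter and effective-fluid descriptions by the family \(\chi_\lambda=(1-\lambda)\rho+\lambda g(\rho)\). Theories with independent geometric degrees of freedom are left outside its scope.

Here we remove that restriction. For metric theories of any derivative order we establish a one-to-one correspondence
\[
\frac{\{\text{Lagrangian Friedmann equations}\}}{\{\text{functions of }R_A\}}
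\quad\longleftrightarrow\quad
\frac{\{\text{admissible entropy productions}\}}{\{\text{redefinitions of the entropy}\}},
\]
with explicit formulas in both directions. The domain and the admissibility condition are specified below. The representations of Ref.~\cite{liu} form the class of zero production. In every other class the production cannot be removed, and it determines the Friedmann equation up to an algebraic term. We then prove that the production still determines the dynamics, to all orders about de Sitter space, when additional fields are present. To our knowledge neither statement has appeared before.

Units are chosen so that \(c=G=\hbar=1\).

\section{Apparent-horizon thermodynamics in Lagrangian FLRW dynamics}
\label{sec:framework}

Consider an expanding FLRW universe with scale factor \(a(t)\) and spatial curvature \(k\). We abbreviate the apparent-horizon radius \(R_A\) to \(R\). The radius and the Hayward temperature are
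\begin{equation}
R=\frac{1}{\sqrt{H^2+k/a^2}},\qquad
T_A=\frac{1}{2\pi R}\Big(1-\frac{\dot R}{2HR}\Big).
\end{equation}
A representation is a density \(\rho_\chi\), together with the pressure \(P_\chi\) defined by \(\dot\rho_\chi+3H(\rho_\chi+P_\chi)=0\). With \(V_A=4\pi R^3/3\) and the conventions of Ref.~\cite{liu}, its energy, work density and heat flow are
\begin{equation}
E_\chi=\rho_\chi V_A,\qquad W_\chi=\frac{\rho_\chi-P_\chi}{2},\qquad
\delta Q_\chi=(\rho_\chi+P_\chi)\Big(\frac12\dd V_A-3HV_A\dd t\Big).
\end{equation}
Conservation alone gives \(\dd E_\chi=\delta Q_\chi+W_\chi\dd V_A\), so the first law holds in every representation. It also gives \(\delta Q_\chi=T_A(8\pi^2/3)R^4\dd\rho_\chi\). For a chosen entropy \(S_\chi\), the entropy production is therefore
\begin{equation}
\dd_iS_\chi\equiv\dd S_\chi+\frac{\delta Q_\chi}{T_A}=\dd S_\chi+\frac{8\pi^2}{3}R^4\dd\rho_\chi .
\label{eqProd}
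\end{equation}
The heat and temperature of Cai and Kim \cite{caikim} have the same ratio, so our results apply to that prescription too.

By a \emph{local function} we mean a smooth function of \(H\), finitely many of its time derivatives, and \(k/a^2\). As in Ref.~\cite{liu}, the equation of state is not fixed. Every \(a(t)\) is then a solution for some conserved matter, and \(S_\chi\) must be the same local function for all of them. Two productions are \emph{equivalent} if they differ by the differential of a local function. A representation is in equilibrium if its production is equivalent to zero.

The dynamics is derived from a reduced gravitational action
\begin{equation}
I=\int\dd t\,a^3L(H,\dot H,\dots,k/a^2),
\label{eqAction}
\end{equation}
where \(L\) is a local function. Any smooth Lagrangian built from the metric, the curvature and its covariant derivatives reduces to this form, and variation commutes with the FLRW reduction \cite{fels}. When the lapse \(\mathcal N\) is restored and varied at fixed \(a\), the Friedmann equation reads
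\begin{equation}
\delta I=\int\dd t\,a^3\rho\,\delta\mathcal N .
\label{eqLapse}
\end{equation}
It expresses the matter density \(\rho\) as a local function.

We call a representation \emph{Lagrangian} if \(\rho_\chi\) arises in this way from some \(L\). The physical density of any metric theory is of this kind. So is the effective density \(\rho_{\rm eff}=3/(8\pi R^2)\), which comes from the Einstein action. Lagrangian representations form a vector space, and we drop the label \(\chi\) when discussing a general one.

We first work on the domain
\begin{equation}
\mathcal D:\qquad H>0,\qquad T_A>0,\qquad \dot R>0,\qquad |k|/a^2<H^2,
\label{eqDomain}
\end{equation}
with \(R\) in an open interval. Flat histories with \(\dot R\le0\) are added in Sec.~\ref{sec:class}.

\section{Entropy production of a thermodynamic representation}
\label{sec:production}

The action and the heat flow take a common form in suitable variables. Let
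\begin{equation}
v=\dot a,\qquad b=\frac{k}{v^2},\qquad N=v^3+6kv-\frac{3k^2}{v},\qquad
\frac{\dd N}{\dd v}=3v^2(1+b)^2 .
\label{eqN}
\end{equation}
For \(k=0\), \(N=(aH)^3\) counts the Hubble volumes in a fixed comoving region. On \(\mathcal D\) a history can be described by a function \(N(R)\). We write \(D=\dd/\dd R\) and
\begin{equation}
p_j=v^{-3}D^jN\quad(j\ge1),\qquad z=(R,b,p_1,p_2,\dots).
\end{equation}
From \(a=R\sqrt{v^2+k}\) we obtain
\begin{equation}
H=\frac{1}{R\sqrt{1+b}},\qquad \frac{k}{a^2}=bH^2,\qquad
\frac{HR}{\dot R}=1+\frac{Rp_1}{3(1+b)^3}.
\label{eqChart}
\end{equation}
Moreover \(Db=-2bp_1/[3(1+b)^2]\) and \(Dp_j=p_{j+1}-p_1p_j/(1+b)^2\). Each further derivative of \(H\) therefore introduces the next \(p_j\) with a nonzero coefficient, and local functions are precisely the smooth functions of finitely many components of \(z\). The domain becomes
\[
|b|<1,\qquad Rp_1>-\tfrac32(1+b)^3 .
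\]

Define the contraction and its generator by
\begin{equation}
z_\tau=(R,\tau^2b,\tau^3p_1,\tau^3p_2,\dots),\qquad
\mathcal K=2b\,\partial_b+3\sum_jp_j\partial_{p_j}.
\end{equation}
For \(0\le\tau\le1\) and \(|b|<1\) we have \(\tau(1+b)\le1+\tau^2b\), because the difference of the two sides is \((1-\tau)(1-\tau b)\). Hence \(z_\tau\) stays in \(\mathcal D\). The endpoint \(z_0\) is the flat coasting universe \(a\propto t\) with horizon radius \(R\).

Let \(\partial_N\) denote the derivative at fixed \(R\), \(k\) and \(D^jN\) with \(j\geq1\). By Eq.~\eqref{eqN}, any local function \(f\) satisfies
\begin{equation}
\partial_Nf=-\frac{\mathcal Kf}{3v^3(1+b)^2},\qquad
\partial_N(v^3f)=\frac{3f-\mathcal Kf}{3(1+b)^2}.
\label{eqdN}
\end{equation}

The action \eqref{eqAction} can now be written as
\begin{equation}
I=\int\Lambda\,\dd R,\qquad \Lambda=\frac{a^3L}{\dot R}=v^3\ell(z),
\label{eqLambda}
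\end{equation}
and every local function \(\ell\) corresponds to exactly one \(L\). To vary it, first use \(a\) as the time coordinate. The lapse is then \(1/v\), and Eq.~\eqref{eqLapse} gives \(\delta I=-\int\rho\,a^3v^{-2}\delta v\,\dd a\). The area element appearing here obeys
\[
\frac{a^3}{v^2}\,\dd v\wedge\dd a=\frac{R^3(v^2+k)^2}{v^2}\,\dd v\wedge\dd R=\frac{R^3}{3}\,\dd N\wedge\dd R .
\]
Up to boundary terms, a general displacement of the history therefore changes the action by
\begin{equation}
\delta I=\frac13\int R^3\rho\,(\delta R\,\dd N-\delta N\,\dd R).
\label{eqVar}
\end{equation}

Let \(\EL=\sum_{j\ge0}(-D)^j\partial/\partial(D^jN)\) be the Euler operator. It annihilates total derivatives \cite{olver}, and it commutes with \(\partial_N\) because \(D\) does. Varying at fixed \(R\), we find
\begin{equation}
-\frac{R^3}{3}\rho=\EL(\Lambda)=\partial_N\Lambda-D\mathcal P,\qquad
\mathcal P=\sum_{j\ge1}(-D)^{j-1}\frac{\partial\Lambda}{\partial(D^jN)} .
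\label{eqEL}
\end{equation}
The momentum \(\mathcal P\) is a local function, since \(\Lambda\) and \(D^jN\) both carry a factor \(v^3\). We insert Eq.~\eqref{eqEL} into the identity \(R^4\dd\rho=\dd(R^4\rho)-4R^3\rho\,\dd R\). Equation~\eqref{eqProd} then holds exactly, at every derivative order, with
\begin{equation}
S=32\pi^2\mathcal P-\frac{8\pi^2}{3}R^4\rho,\qquad
\dd_iS=32\pi^2\,\partial_N\Lambda\;\dd R .
\label{eqBalance}
\end{equation}
With this entropy, the production measures the failure of the action to be invariant under \(N\to N+\text{const}\).

Any function \(\rho=\rho_*(R)\) is Lagrangian: take \(\Lambda=F(R)\,DN\) with \(DF=R^3\rho_*/3\). In this case \(\partial_N\Lambda=0\), and
\begin{equation}
\dd S=-\frac{8\pi^2}{3}R^4\dd\rho_* .
\label{eqAlg}
\end{equation}
For algebraic dynamics on a branch with \(g'\ne0\), every smooth \(\chi(\rho)\) is such a function. Equation~\eqref{eqAlg} then becomes \(\dd S_\chi=(\chi'/g')\,\dd S_A\) with \(S_A=\pi R^2\), which is the entropy found in Ref.~\cite{liu}.

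\section{Classification of thermodynamic representations}
\label{sec:class}

For any choice of entropy, write \(\dd_iS=s\,\dd R\) and define the local function
\begin{equation}
Y=v^3\,\EL(s).
\label{eqY}
\end{equation}
A redefinition of the entropy adds a total derivative to \(s\), so \(Y\) depends only on the equivalence class of the production. We may therefore evaluate it with Eq.~\eqref{eqBalance}. Using Eqs.~\eqref{eqEL} and \eqref{eqdN},
\begin{equation}
Y=32\pi^2v^3\,\partial_N\EL(\Lambda)=\frac{32\pi^2R^3}{9(1+b)^2}\,\mathcal K\rho .
\end{equation}
Since \(\tau\,\partial_\tau\rho(z_\tau)=(\mathcal K\rho)(z_\tau)\), integration along the contraction gives
\begin{equation}
\rho(z)=\rho_*(R)+\frac{9}{32\pi^2R^3}\int_0^1(1+\tau^2b)^2\,Y(z_\tau)\,\frac{\dd\tau}{\tau},
\qquad \rho_*(R)=\rho(z_0).
\label{eqRecon}
\end{equation}
Two Lagrangian representations with equivalent productions have the same \(Y\), so their densities differ by a function of \(R\). Conversely, adding a function of \(R\) to the density leaves the production unchanged if the entropy is shifted according to Eq.~\eqref{eqAlg}.

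We next determine which productions occur. Call \(s\) \emph{admissible} if
\begin{equation}
s(R,0,p)=O(|p|^2)\qquad\text{as }p\to0 .
\label{eqAdm}
\end{equation}
This says that, in flat space, the production is of second order in the departure from coasting. By Eqs.~\eqref{eqdN} and \eqref{eqBalance}, the production of an action satisfies
\begin{equation}
(3-\mathcal K)\,\ell=h,\qquad h\equiv\frac{3(1+b)^2}{32\pi^2}\,s .
\label{eqHom}
\end{equation}
At \(b=0\), the operator \(3-\mathcal K\) annihilates the terms linear in \(p\). The term of \(s\) that depends only on \(R\) can be absorbed into the entropy. Every Lagrangian production is thus equivalent to an admissible one.

Now let an admissible \(s\) be given. Put \(h_1(R)=\partial_bh(z_0)\) and \(\tilde h=h-h_1b\). The Taylor coefficients of \(\tilde h(z_\tau)\) of orders \(\tau^0,\dots,\tau^3\) all vanish, so \(\tau^{-4}\tilde h(z_\tau)\) is smooth on \([0,1]\times\mathcal D\). It follows that
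\begin{equation}
\ell(z)=h_1(R)\,b-\int_0^1\tau^{-4}\,\tilde h(z_\tau)\,\dd\tau
\label{eqInverse}
\end{equation}
is a local function. An integration by parts gives
\[
\mathcal K\int_0^1\tau^{-4}\tilde h(z_\tau)\,\dd\tau=\int_0^1\tau^{-3}\partial_\tau\tilde h(z_\tau)\,\dd\tau
=\tilde h+3\int_0^1\tau^{-4}\tilde h(z_\tau)\,\dd\tau .
\]
Together with \((3-\mathcal K)(h_1b)=h_1b\), this shows that \(\ell\) solves Eq.~\eqref{eqHom}. The action defined by \(\ell\) has the prescribed production.

This action is the reduction of a generally covariant metric Lagrangian. On \(\mathcal D\) the traceless Ricci tensor equals \(-2(\dot H-k/a^2)(u_\mu u_\nu+g_{\mu\nu}/4)\), which is nonzero because \(\dot R\ne0\). The comoving velocity \(u^\mu\) is therefore a simple eigenvector of the Ricci tensor. It extends to nearby metrics as a smooth covariant function of the curvature, with its sign fixed by \(\nabla_\mu u^\mu>0\). It suffices to substitute in \(L\)
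\[
H=\tfrac13\nabla_\mu u^\mu,\qquad \frac{\dd}{\dd t}=u^\mu\nabla_\mu,\qquad
\frac{k}{a^2}=\tfrac13G_{\mu\nu}u^\mu u^\nu-H^2 .
\]
The resulting Lagrangian is in general non-polynomial, like those used in Refs.~\cite{chinaglia,sebastiani}. We have proved the following classification.

\result{On \(\mathcal D\), entropy production defines a bijection from Lagrangian representations, modulo functions of \(R\), onto the equivalence classes of admissible productions. Given the production, Eq.~\eqref{eqRecon} yields the Friedmann equation and Eq.~\eqref{eqInverse} yields an action. In particular, the equilibrium Lagrangian representations are exactly the functions of \(R\).}

Every non-negative \(s\) that vanishes on flat coasting histories is admissible, since its gradient vanishes there. Each such production is therefore realized by a theory, whose Friedmann equation is unique up to \(\rho_*(R)\). If the densities are analytic, it is enough to compare the productions on an open subset of \(\mathcal D\), because \(Y\) is then analytic. Restricting the matter by strict energy conditions does not weaken the result in that case.

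The family of Ref.~\cite{liu} extends to any theory by setting
\begin{equation}
\rho_\lambda=(1-\lambda)\rho+\lambda\rho_{\rm eff},\qquad
S_\lambda=(1-\lambda)S+\lambda S_A,\qquad
\dd_iS_\lambda=(1-\lambda)\,\dd_iS .
\end{equation}
If \(\rho\) is a function of \(R\), every member is in equilibrium. Otherwise only the endpoint \(\lambda=1\) is, whatever local entropy is used.

The action principle is essential here. For any local function \(K\), the density \(\rho=R^{-3}DK\) is in equilibrium with \(S=(8\pi^2/3)(4K-R^4\rho)\). The choice \(K=\dot R^2\), for instance, gives a non-algebraic density. Dependence on derivatives of \(H\) is thus no obstruction by itself.

As a check, take \(L=(\mathcal R+\alpha\mathcal R^2)/16\pi\) with \(k=0\), where \(\mathcal R\) is the Ricci scalar. Put \(\xi=Rp_1/3=1/\dot R-1\). The quadratic term gives
\[
\Lambda=\frac{9\alpha N}{4\pi R}\Big(4\xi+\frac1{1+\xi}\Big),\qquad
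s=\frac{72\pi\alpha}{R}\,\frac{1+2\xi}{(1+\xi)^2},\qquad
Y=48\pi\alpha\,D\frac{\xi}{(1+\xi)^3}.
\]
Using \(RD\xi=\xi+R^2p_2/3-3\xi^2\) in Eq.~\eqref{eqRecon}, we obtain
\[
\rho=\rho_*(R)+\frac{9\alpha}{2\pi R^4}\Big[\frac32(1-\dot R)^2-R\ddot R\Big].
\]
For \(\rho_*=3/(8\pi R^2)-27\alpha/(4\pi R^4)\) this is the known equation \(8\pi\rho=3H^2+18\alpha(2H\ddot H-\dot H^2+6H^2\dot H)\). All of its derivative terms have been recovered from the production.

Finally, we treat flat accelerating histories, \(\dot R<1\), which include de Sitter and phantom expansion. Here \(N\) increases with time and serves as the independent variable. The local functions are the smooth functions of \(R\) and \(q_j=N^j\dd^jR/\dd N^j\) on the domain \(q_1>-R/3\). This domain is preserved by \(q_j\to\tau^jq_j\), which contracts it onto de Sitter space and has the generator \(\hat{\mathcal K}=\sum_jjq_j\partial_{q_j}\).

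Write \(I=\int\hat\Lambda(R,q)\,\dd N\). By Eq.~\eqref{eqVar}, the Euler derivative of \(\hat\Lambda\) with respect to \(R\) is \(R^3\rho/3\). The Ostrogradsky energy \(\mathcal E\) of \(\hat\Lambda\) is a local function, and it obeys
\[
\frac{\dd\mathcal E}{\dd N}=-\frac{R^3\rho}{3}\frac{\dd R}{\dd N}-\frac{\hat{\mathcal K}\hat\Lambda}{N},
\]
where the last term is the explicit \(N\)-derivative of \(\hat\Lambda\). Hence
\begin{equation}
S=-32\pi^2\mathcal E-\frac{8\pi^2}{3}R^4\rho,\qquad
\dd_iS=\sigma\,\dd\ln N,\qquad \sigma=32\pi^2\hat{\mathcal K}\hat\Lambda .
\label{eqBalance2}
\end{equation}
The Euler operator again commutes with the explicit \(N\)-derivative, so the Euler derivative of \(\sigma/N\) is \(32\pi^2R^3\hat{\mathcal K}\rho/(3N)\). The production therefore fixes \(\hat{\mathcal K}\rho\), and with it \(\rho\) up to a function of \(R\).

The function \(\sigma\) vanishes at \(q=0\). Conversely, every smooth \(\sigma\) with this property is produced by
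\begin{equation}
\hat\Lambda(R,q)=\frac1{32\pi^2}\int_0^1\sigma(R,\tau q_1,\tau^2q_2,\dots)\,\frac{\dd\tau}{\tau}.
\end{equation}
This is a weighted form of Edelen's formula for a dissipation potential \cite{edelen}. The reduced gravitational Lagrangian thus plays the role of a Rayleigh dissipation function for the horizon. The regions \(0<\dot R<2\) and \(\dot R<1\) overlap at every \(R\). For \(k=0\), the uniqueness statement consequently holds on the whole sector \(T_A>0\).

\section{Representations with independent dynamical fields}
\label{sec:fields}

We now add finitely many homogeneous fields \(\phi=(\phi^1,\phi^2,\dots)\) to the gravitational sector. Matter still couples only to the metric. We set \(k=0\) and use \(n=\ln a\) as time, so that the lapse is \(R\). With a prime denoting \(\dd/\dd n\),
\begin{equation}
I=\int\dd n\,a^3\mathcal L(R,R',\dots,\phi,\phi',\dots),\qquad
\rho=a^{-3}\frac{\delta I}{\delta R},\qquad \frac{\delta I}{\delta\phi}=0 .
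\end{equation}
The derivative order is arbitrary but finite, and the entropy may now depend on the fields and their derivatives.

We assume that \(\mathcal L\) is analytic near a constant solution \((R_0,\phi_0)\) of the field equations for \(\phi\). At fixed \(R\), a linear mode \(\delta\phi\propto a^\nu\) obeys \(M(\nu)\delta\phi=0\), where \(M\) is a polynomial matrix. Symmetry of the second variation gives \(M(\nu)^{\mathsf T}=M(-3-\nu)\). We call the solution \emph{non-resonant} if
\begin{equation}
\det M(3j)\ne0\qquad(j=0,1,2,\dots).
\label{eqNonres}
\end{equation}
By the symmetry of \(M\), the condition then holds for all integers \(j\). It is satisfied whenever all these linear modes decay.

For a history \(R=R_0+\sum_i\varepsilon_ia^{\nu_i}\), we solve for \(\phi\) as a formal power series in the quantities \(\varepsilon_ia^{\nu_i}\). We call this the \emph{driven} solution, since it contains no free oscillations. Each order is obtained by inverting \(M\) at a sum of exponents.

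Let \(C_m(\nu_1,\dots,\nu_m)\) be the coefficient of \(\varepsilon_1\cdots\varepsilon_m\,a^{\nu_1+\dots+\nu_m}\) in \(\rho\). It is a symmetric rational function. By induction on the order, its denominator is a product of factors \(\det M(\sum_{i\in J}\nu_i)\) over nonempty subsets \(J\). In particular, it is regular on \((3\mathbb Z)^m\).

Because \(M(0)\) is invertible, constant histories near \(R_0\) define an analytic function \(\rho_*(R)\), whose \(m\)th derivative at \(R_0\) is \(C_m(0,\dots,0)\). The coefficients of \(\rho-\rho_*(R)\) are therefore
\begin{equation}
c_m(\nu)=C_m(\nu)-C_m(0),\qquad c_m(0)=0 .
\end{equation}
The driven dynamics is algebraic to all orders exactly when every \(c_m\) vanishes.

The action imposes a reciprocity relation on these coefficients, analogous to the permutation symmetry of nonlinear susceptibilities \cite{abdp}. Take generic exponents with \(\nu_0+\dots+\nu_m=-3\), and work modulo all \(\varepsilon_i^2\). The coefficient \(w\) of \(\varepsilon_0\cdots\varepsilon_m\) in \(a^3\mathcal L\) is independent of \(n\). For each \(i\), the first-variation formula reads
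\[
\frac{\partial(a^3\mathcal L)}{\partial\varepsilon_i}=a^{3+\nu_i}\rho+\frac{\delta I}{\delta\phi}\frac{\partial\phi}{\partial\varepsilon_i}+B_i' ,
\]
where \(B_i\) is the boundary term. Set \(\varepsilon_i=0\) and extract the product of the remaining amplitudes. The second term vanishes by the field equations. The coefficient extracted from \(B_i\) is proportional to \(a^{3+\nu_0+\dots+\nu_m}=1\), so the third term vanishes too. Hence \(w\) equals \(C_m\) evaluated on all exponents except \(\nu_i\), for every \(i\). With a hat marking the omitted argument,
\begin{equation}
c_m(\nu_0,\dots,\widehat{\nu_i},\dots,\nu_m)\ \text{ is independent of } i\qquad\text{when }\ \sum_{i=0}^m\nu_i=-3 .
\label{eqRecip}
\end{equation}

Consider now any representation \(\rho_\chi=\chi(\rho,R)\) that is analytic near the constant solution and has \(\chi_\rho\equiv\partial\chi/\partial\rho\ne0\) there. We call such a representation \emph{regular}; it need not be Lagrangian. Fix a frequency \(\Omega>0\) such that \(\det M(\mathrm il\Omega)\ne0\) for all integers \(l\), which excludes only countably many values. On a driven history of period \(2\pi/\Omega\) in \(n\), any local entropy returns to its initial value. The entropy produced in one cycle is then
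\begin{equation}
\Sigma_\chi=\oint\dd_iS_\chi=-\frac{32\pi^2}{3}\oint\big[\chi(\rho,R)-\chi(\rho_*(R),R)\big]R^3\,\dd R ,
\label{eqCycle}
\end{equation}
where the subtracted term integrates to zero. If all \(c_m\) vanish, then so does \(\Sigma_\chi\), and Eq.~\eqref{eqAlg} supplies the entropy.

For the converse, suppose that \(\Sigma_\chi\) vanishes to all orders, and that \(m\) is the smallest order with \(c_m\not\equiv0\). The leading term of Eq.~\eqref{eqCycle} has degree \(m+1\) in \(R-R_0\). It vanishes on real trigonometric polynomials, so its polarization vanishes on complex ones. Dividing by a nonzero constant proportional to \(R_0^3\chi_\rho\), we obtain
\begin{equation}
\sum_{i=0}^m\nu_i\,c_m(\nu_0,\dots,\widehat{\nu_i},\dots,\nu_m)=0,\qquad \sum_{i=0}^m\nu_i=0,
\label{eqZero}
\end{equation}
for \(\nu_i\in\mathrm i\Omega\mathbb Z\). A rational function that vanishes on this lattice vanishes identically, so Eq.~\eqref{eqZero} holds on the whole hyperplane.

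For \(i\ge1\), lowering \(\nu_i\) by \(3\) moves the exponents onto the hyperplane of Eq.~\eqref{eqRecip}. The \(i\)th coefficient in Eq.~\eqref{eqZero} is therefore \(c_m(\nu-3e_i)\), where \(\nu=(\nu_1,\dots,\nu_m)\) and \(e_i\) is the \(i\)th unit vector. Eliminating \(\nu_0\) gives the rational identity
\begin{equation}
(\nu_1+\dots+\nu_m)\,c_m(\nu)=\sum_{i=1}^m\nu_i\,c_m(\nu-3e_i).
\label{eqMean}
\end{equation}
Evaluate it at \(\nu_i\in\{0,3,6,\dots\}\). All terms are regular by Eq.~\eqref{eqNonres}, and those with \(\nu_i=0\) drop out. Each value at \(\nu\ne0\) is thus a weighted average of values on the same lattice with a smaller sum of arguments. Since \(c_m(0)=0\), induction shows that \(c_m\) vanishes on the entire lattice. Its numerator is a polynomial, so \(c_m\equiv0\), contrary to the choice of \(m\).

The argument also compares two theories with the same \(R_0\). We apply it with \(\chi=\rho\) to \(\mathcal L_1-\mathcal L_2\), regarded as a Lagrangian for both sets of fields. Its matrix \(M\) is block diagonal, so it is non-resonant if both theories are. This proves the following.

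\result{For driven histories about a non-resonant flat de Sitter solution, and to all orders, two theories produce the same entropy in every cycle if and only if their densities differ by a function of \(R\). A regular representation \(\chi(\rho,R)\) is in equilibrium if and only if \(\rho\) itself is a function of \(R\).}

For example, take \(L=F(\phi)\mathcal R/16\pi-(\partial\phi)^2/2-U(\phi)\). The equations are
\[
\rho=\frac{3}{8\pi}(FH^2+H\dot F)-\frac{\dot\phi^2}{2}-U,\qquad
\ddot\phi+3H\dot\phi+U_\phi=\frac{F_\phi\mathcal R}{16\pi}.
\]
Linearizing them, with \(\mu^2=U_{\phi\phi}-3F_{\phi\phi}/(4\pi R_0^2)\), gives
\[
C_1(\nu)=-\frac{3F}{4\pi R_0^3}-\frac{9F_\phi^2}{64\pi^2R_0^3}\,\frac{(\nu-1)(\nu+4)}{\nu(\nu+3)+\mu^2R_0^2}.
\]
This is invariant under \(\nu\to-3-\nu\), as Eq.~\eqref{eqRecip} requires. For \(\mu^2>0\) and \(F_\phi\ne0\) the solution is non-resonant and \(C_1\) is not constant. No regular representation of such a theory is in equilibrium.

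Without non-resonance, an equilibrium entropy no longer forces the dynamics to be algebraic. To see this, put \(\psi=N\phi\) and consider the reduced action
\begin{equation}
I=\int\dd N\Big[\frac{R^2}{16\pi}+\frac12\psi_N^2+\frac\beta2\psi^2R_N^2\Big],
\end{equation}
where subscripts denote \(N\)-derivatives and the first term is the Einstein action. We have \(\psi_N=\phi+N\phi_N\) and \(\psi R_N=\phi q_1\), while \(\dd N=3N(1-R'/R)\,\dd n\). The action therefore has the analytic form assumed above. Its equations are
\begin{equation}
\psi_{NN}=\beta\psi R_N^2,\qquad
\rho=\frac{3}{8\pi R^2}-\frac{3\beta}{R^3}\big(\psi^2R_N\big)_N .
\end{equation}
Any constants \((R_0,\phi_0)\) solve the first equation, and \(M(\nu)\propto\nu(\nu+3)\). The field is massless, and Eq.~\eqref{eqNonres} fails at \(j=0\).

In terms of \(\psi\) the Lagrangian has no explicit \(N\)-dependence. Its energy
\[
\mathcal E=\frac12\psi_N^2+\frac\beta2\psi^2R_N^2-\frac{R^2}{16\pi}
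\]
is a local function satisfying \(\dd\mathcal E=-R^3\rho\,\dd R/3\) on every solution. The entropy in Eq.~\eqref{eqBalance2} consequently obeys the exact Clausius relation with the physical heat flow. Nevertheless, \(C_1\) contains the term \(-\beta\phi_0^2\nu(\nu+3)/(3R_0^3)\), so the Friedmann equation is not algebraic when \(\beta\phi_0\ne0\). The entropy that would otherwise be produced in a cycle is stored in a secular drift of \(\phi\).

\section{Conclusion}
\label{sec:conclusion}

We have classified the Lagrangian representations of the FLRW apparent horizon for metric theories of arbitrary derivative order. On the domain \eqref{eqDomain}, a representation is specified by a function \(\rho_*(R_A)\) and a class of entropy productions. These two data are independent, and every admissible production occurs. The continuous freedom found in Ref.~\cite{liu} is the freedom to change \(\rho_*\). It exists in every theory, and it is the only Lagrangian change that preserves the production.

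This gives a precise answer to the question raised in Ref.~\cite{pai}. Equilibrium can always be obtained by replacing the matter density with a function of the horizon radius. For non-algebraic metric dynamics it cannot be obtained by redefining the entropy. Near a non-resonant de Sitter solution this remains true with additional fields, and regular redefinitions of the density do not help either. The production that remains determines the whole non-algebraic part of the Friedmann equation.

The metric results are exact on the stated domains. The results with additional fields hold order by order for driven flat histories, and they make no statement about free oscillations. A production that cannot be removed need not be positive, and we have not studied the stability of the reconstructed theories against inhomogeneous perturbations.

\end{document}
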